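\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Nonexistence and uniqueness of separable solutions\\
of quasilinear Lane-Emden equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract} We study positive solutions
$u(x)=|x|^{-\beta}\omega(x/|x|)$ of $-\Delta_pu=u^q$ which vanish on the
boundary of a cone of $\R^N$. If the opening is a starshaped domain of the half
sphere and $1<p<N-1$, we prove that there is no such solution for any
$q\geq q_c=\frac{(N-1)p}{N-1-p}-1$, as conjectured by Porretta and V\'eron. The
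result extends to all solutions bounded by a multiple of $|x|^{-\beta}$, and it
fails in high dimension on any larger cap. For $q<q_c$ we prove that a spherical
cap carries at most one radial solution, and at most one solution if it lies in a
half sphere. The main tool is a divergence inequality in which the value of $u$
is an independent variable.}

\section{Introduction}

When a positive solution of $-\Delta u=u^q$ has an isolated singularity at a
boundary point, the natural candidates for its profile are the separable
solutions in the tangent cone. For a half space these were determined by
Bidaut-V\'eron, Ponce and V\'eron \cite{BVPV}: there is exactly one if
$\frac{N+1}{N-1}<q<\frac{N+1}{N-3}$, and none for the other values of $q>1$. The
upper threshold comes from a Pohozaev identity, which applies to every starshaped
domain of the half sphere.

This paper is concerned with the quasilinear problem
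\begin{equation}\label{LE}
-\Delta_pu:=-\dv\left(|\nabla u|^{p-2}\nabla u\right)=u^q\ \text{ in }C_S,
\qquad u=0\ \text{ on }\partial C_S\setminus\{0\},
\end{equation}
where $N\geq3$, $q>p-1>0$, $S$ is a $C^2$ domain of $S^{N-1}$ and
$C_S=\{r\sigma:r>0,\ \sigma\in S\}$. Throughout we set
\[
\beta=\frac p{q+1-p},\qquad \lambda=\beta(p-1)+p-N,\qquad
\kappa=N-1-p(\beta+1).
\]
The function $u=r^{-\beta}\omega(\sigma)$ solves \eqref{LE} if and only if
\begin{equation}\label{E}
-\dv\left(\Omega^{p-2}\nabla'\omega\right)-\beta\lambda\,\Omega^{p-2}\omega
=\omega^q\ \text{ in }S,\qquad \omega=0\ \text{ on }\partial S,
\end{equation}
where $\nabla'$ is the spherical gradient and
$\Omega=(\beta^2\omega^2+|\nabla'\omega|^2)^{1/2}$. For $p\neq2$ this problem is
in general not variational. Its critical exponent is
\[
q_c=\frac{(N-1)p}{N-1-p}-1\ \text{ if }p<N-1,\qquad
q_c=\infty\ \text{ if }p\geq N-1,
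\]
and $\kappa$ has the sign of $q-q_c$.

Let $\beta_S>0$ be the exponent for which $C_S$ carries a positive $p$-harmonic
function $r^{-\beta_S}\omega_S(\sigma)$ vanishing on the lateral boundary.
Bidaut-V\'eron, Jazar and V\'eron \cite{BVJV} showed that \eqref{E} has no
positive solution if $\beta\geq\beta_S$, and they analysed the planar case.
Porretta and V\'eron \cite{PoVe} obtained a positive solution when
$\beta<\beta_S$ and $q<q_c$. On the whole sphere, Lin and Ma \cite{LiMa} proved
that positive solutions are constant when $p<N-1$ and $q<q_c$.

We use the notion of starshapedness of \cite{PoVe}. After a rotation it reads as
follows: a $C^2$ domain $S\subset S^{N-1}_+=\{\sigma_N>0\}$ is \emph{starshaped}
if its outward unit normal $\nu$ satisfies
\begin{equation}\label{star}
\nu_N=\langle\nabla'\sigma_N,\nu\rangle\leq0\quad\text{on }\partial S.
\end{equation}
The boundary may touch the equator, and $S=S^{N-1}_+$ is allowed. In such domains
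Porretta and V\'eron proved nonexistence for the single exponent $q=q_c$, and they
conjectured it for all $q\geq q_c$. They also asked whether positive solutions in
a spherical cap are radial, and whether radial solutions are unique. Our results
are the following.\medskip

\noindent{\bf I} {\it Let $1<p<N-1$, $q\geq q_c$, and let $S\subset S^{N-1}_+$ be
starshaped. Then \eqref{E} has no positive solution. More generally, \eqref{LE}
has no positive solution such that, for some $C>0$,}
\begin{equation}\label{bound}
u(x)\leq C|x|^{-\beta}\quad\text{in }C_S.
\end{equation}

\noindent{\bf II} {\it Let $p>1$, $p-1<q<q_c$, and let $S$ be a spherical cap of
radius $\theta_0\in(0,\pi)$. Then \eqref{E} has at most one positive radial
solution. If $\theta_0\leq\pi/2$, every positive solution is radial.}\medskip

Statement {\bf I} proves the conjecture. Together with \cite{BVJV,PoVe} it settles
the existence problem in starshaped domains: for $1<p<N-1$, \eqref{E} has a
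positive solution if and only if
\[
p-1+\frac p{\beta_S}<q<q_c .
\]
By {\bf II} this solution is unique when $S=S^{N-1}_+$, which is the quasilinear
form of the theorem of \cite{BVPV} quoted above. We also deduce from {\bf I} a
removability result for boundary singularities (Corollary \ref{remov}). The last
statement shows that in {\bf I} the half sphere cannot be replaced by any larger
cap of fixed radius, although all caps centred at the pole satisfy
\eqref{star}.\medskip

\noindent{\bf III} {\it Let $p>1$, $q>p-1$ and $\theta_*\in(\pi/2,\pi)$. If $N$ is
large enough, then $q>q_c$ and \eqref{E} has a positive solution in every cap of
radius $\theta_0\in[\theta_*,\pi)$.}\medskip

The coefficients of the Pohozaev identity of \cite{PoVe} do not all have the right
sign when $q>q_c$, and we follow another route. We work in the cone and compare
$\nabla u$ at the two ends of each vertical segment of $\{u>c\}$. The resulting
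inequality is an infinitesimal version of Brock's continuous Steiner
symmetrization \cite{Br}, in which each segment moves with a speed depending on
its midpoint. A rearrangement of this kind has recently been applied to interior
singularities of the same equation by Xu and Yang \cite{XuYa}. We give a direct
proof of the inequality we need. In our setting \eqref{star} controls the lateral
boundary, and the condition $q>q_c$ makes the vertex negligible.

When $q<q_c$, the same computation shows that $\partial u/\partial x_N$ changes
sign only once if $\omega$ is radial. This allows us to count the zeros of the
variation of $\omega$ with respect to its central value, in the tradition of
Coffman \cite{Co} and Kwong \cite{Kw}. The symmetry part of {\bf II} is an
adaptation of the moving plane method \cite{BeNi,Pa}.

Solutions of \eqref{LE} are weak solutions in
$C^1(\overline{C_S}\setminus\{0\})$. By the boundary $C^{1,\alpha}$ estimates of
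\cite{Li}, this covers all solutions $\omega\in W^{1,p}_0(S)\cap C(\overline S)$
of \eqref{E}. A positive solution is smooth where $\nabla u\neq0$, hence in all of
$C_S$ if it is separable. We use freely the strong maximum principle and the Hopf
lemma for nonnegative $p$-superharmonic functions \cite{Va}.

\section{Nonexistence in starshaped domains}

We write $x=(y,t)\in\R^{N-1}\times\R$, $e=(0,1)$, and $P=(P',P_N)$ for vectors.
Set
\[
F(P)=\frac{|P|^p}p,\qquad
Z(P)=\Big(|P|^{p-2}P',\ \frac{p-1}p|P|^p\Big),
\]
\[
B(P,Q)=F(P)-F(Q)-DF(Q)\cdot(P-Q),\qquad
\mathcal B(P,Q)=\frac{B(P,Q)}{2P_N}+\frac{B(Q,P)}{2Q_N},
\]
the last quantity being defined for $P_N,Q_N>0$. Since $F$ is strictly convex, $B$
and $\mathcal B$ are nonnegative and vanish only if $P=Q$.

Let $S$ be starshaped. By \eqref{star} and Nagumo's invariance theorem,
$C_S+se\subset C_S$ for $s\geq0$, so each nonempty vertical section of $C_S$ is a
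half line. Let $u$ be a positive solution of \eqref{LE} which tends to $0$ at
infinity, extended by $0$ outside $C_S$, and let
$\mathcal O=\{(y,c):y\neq0,\ c>0\}$.

We call $(y,c)\in\mathcal O$ \emph{regular} if $c$ is a regular value of
$u(y,\cdot)$. The regular pairs form an open set, of full measure by Sard's lemma.
For such a pair, $\{t:u(y,t)>c\}$ is a finite union of bounded intervals $(a,b)$,
whose endpoints are locally $C^1$ functions of $(y,c)$. To each interval we attach
\begin{equation}\label{PQ}
m=\frac{a+b}2,\qquad P=(\nabla_yu,u_t)(y,a),\qquad Q=(\nabla_yu,-u_t)(y,b),
\end{equation}
so that $P_N,Q_N>0$. Given a nonincreasing $V\in C^1(\R)$, we define
\[
X(y,c)=\sum_{(a,b)}V(m)\big(Z(P)-Z(Q)\big),\qquad
D(y,c)=-\sum_{(a,b)}V'(m)\,\mathcal B(P,Q)\geq0 .
\]
If $(y,u(x))$ is regular, $t$ is an endpoint of exactly one interval at the level
$u(x)$, and we put $W(x)=V(m)$ for this interval. Otherwise we put $W(x)=0$. The
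change of variable $c=u(y,t)$ gives
\begin{equation}\label{area}
\iint\sum_{(a,b)}V(m)\big(g(y,a)-g(y,b)\big)\,dy\,dc=\int W u_t\,g\,dx
\end{equation}
whenever the right-hand side converges absolutely. The same change of variable
shows that $X\in L^1_{loc}(\mathcal O)$, and that $u_t=0$ at almost every $x$ for
which $(y,u(x))$ is not regular. Nonexistence will follow from the next inequality.

\begin{proposition}\label{key}
Under the above assumptions, every nonnegative $\zeta\in C^1_c(\mathcal O)$
satisfies
\begin{equation}\label{main}
\int_{\mathcal O}D\,\zeta\,dy\,dc\leq
-\int_{C_S}Wu_t\,Z(\nabla u)\cdot(\nabla\zeta)(y,u)\,dx .
\end{equation}
\end{proposition}

The proof rests on two lemmas. The first one is a pointwise identity.

\begin{lemma}\label{point}
Let $v$ be a $C^2$ function and let $a,b$ be $C^1$ functions of $(y,c)$ with
$v(y,a)=v(y,b)=c$ and $v_t(y,a)>0>v_t(y,b)$. Define $m,P,Q$ by \eqref{PQ} with $v$
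in place of $u$. Then, for any $C^1$ function $V$,
\begin{equation}\label{div}
\dv_{y,c}\Big[V(m)\big(Z(P)-Z(Q)\big)\Big]
=V(m)\big(\Delta_pv(y,a)-\Delta_pv(y,b)\big)-V'(m)\,\mathcal B(P,Q).
\end{equation}
\end{lemma}

\begin{proof}
Implicit differentiation gives $\nabla_{y,c}\,a=(-P',1)/P_N$ and
$\nabla_{y,c}\,b=-(-Q',1)/Q_N$. Put $G=DF(\nabla v)$. Since
$\partial_t\big(\frac{p-1}p|\nabla v|^p\big)=\nabla v\cdot G_t$, we have at $(y,a)$
\[
\dv_{y,c}Z(P)=\dv_yG'+\frac{-\nabla_yv\cdot G'_t+\nabla v\cdot G_t}{v_t}
=\Delta_pv .
\]
As $Z$ is even in the last component of its argument, the same computation gives
$\dv_{y,c}Z(Q)=\Delta_pv(y,b)$. Next, for all vectors $P,Q$,
\begin{equation}\label{alg}
(-P',1)\cdot Z(Q)=B(P,Q)-F(P)+P_N\,\partial_NF(Q).
\end{equation}
With $d=\partial_NF(P)-\partial_NF(Q)$ it follows that
\[
\nabla a\cdot\big(Z(P)-Z(Q)\big)=-\frac{B(P,Q)}{P_N}+d,\qquad
\nabla b\cdot\big(Z(P)-Z(Q)\big)=-\frac{B(Q,P)}{Q_N}-d .
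\]
Hence $\nabla m\cdot(Z(P)-Z(Q))=-\mathcal B(P,Q)$, which proves \eqref{div}.
\end{proof}

The field $X$ jumps at the levels where an interval splits. The second lemma shows
that, for polynomials, the jumps have a favourable sign.

\begin{lemma}\label{poly}
Let $U\subset\R^{N-1}$ be an open ball, $K=\overline U\times[t_1,t_2]$, and let $v$
be a polynomial with $v<c_1$ on $\overline U\times\{t_1,t_2\}$. Let $V\in C^1(\R)$
be nonincreasing, and define $X,D,W$ from $v|_K$ for pairs in
$O=U\times(c_1,\infty)$. Then, for $0\leq\zeta\in C^1_c(O)$,
\begin{equation}\label{mainv}
\int_OD\,\zeta\,dy\,dc\leq-\int_KWv_t\Big(Z(\nabla v)\cdot(\nabla\zeta)(y,v)
+\zeta(y,v)\,\Delta_pv\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal R=\sum V(m)(\Delta_pv(y,a)-\Delta_pv(y,b))$. This function is
integrable because $v_t\Delta_pv$ is bounded. The field $X$ is bounded because the
number of intervals is at most $\deg v$. By \eqref{area} we have to prove
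\begin{equation}\label{weak}
\int_O\big((D+\mathcal R)\zeta+X\cdot\nabla\zeta\big)\,dy\,dc\leq0 .
\end{equation}
Outside the set $\Sigma$ of nonregular pairs, $\dv X=D+\mathcal R$ by Lemma
\ref{point}.

We may assume $v_t\not\equiv0$. By cylindrical decomposition and the generic
smoothness of semialgebraic functions \cite[Chapters 2 and 9]{BCR}, there is a
closed semialgebraic set $\Gamma\subset\R^{N-1}$ of dimension at most $N-2$ with
the following property. Locally outside $\Gamma$, the real zeros of $v_t(y,\cdot)$
are finitely many smooth functions $z_i(y)$, and any two of the critical values
$\gamma_i(y)=v(y,z_i(y))$ coincide either everywhere or nowhere. Note that
$\nabla v(y,z_i)=(\nabla\gamma_i,0)$. Each fibre of $\Sigma$ is finite, so
$\Sigma_0=\Sigma\cap(\Gamma\times\R)$ is a relatively closed semialgebraic set of
dimension at most $N-2$.

Near a point of $\Sigma\setminus\Sigma_0$, the set $\Sigma$ is thus a smooth graph
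$c=\gamma(y)$, with normal $n=(-\nabla\gamma,1)$. Fix $y$ and put
\[
P_0=(\nabla\gamma(y),0),\qquad f(t)=B\big(P_0,\nabla v(y,t)\big)\geq0 .
\]
Then $f$ vanishes at every critical point of $v(y,\cdot)$ at the level $\gamma(y)$.
By \eqref{alg},
\[
n\cdot X(y,c)=\sum_{(a,b)}V(m)\big(f(a)-f(b)\big).
\]
As $c\uparrow\gamma(y)$ the intervals converge to the components of
$\{v(y,\cdot)\geq\gamma(y)\}$, and as $c\downarrow\gamma(y)$ they converge to those
of $\{v(y,\cdot)>\gamma(y)\}$. Let $[a,b]$ be a component of the first set, with
midpoint $m$. If $a=b$ it contributes nothing. Otherwise it is divided by critical
points into $l\geq1$ components of the second set, with midpoints $m_1<\dots<m_l$,
and $m_1\leq m\leq m_l$. Its contribution to the jump
$n\cdot\big(X(y,\gamma+)-X(y,\gamma-)\big)$ is
\[
\big(V(m_1)-V(m)\big)f(a)+\big(V(m)-V(m_l)\big)f(b)\geq0 .
\]
We apply the divergence theorem in $\{|c-\gamma(y)|>\eps\}$ and let $\eps\to0$,
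using monotone convergence for $D$. This gives \eqref{weak} for $\zeta$ supported
near the point considered. By a partition of unity, \eqref{weak} holds for $\zeta$
supported in $O\setminus\Sigma_0$.

Finally $\mathcal H^{N-1}(\Sigma_0)=0$. Hence there are smooth functions
$0\leq\eta_k\leq1$, vanishing near $\Sigma_0\cap\operatorname{supp}\zeta$, with
$\eta_k\to1$ a.e.\ and $\|\nabla\eta_k\|_{L^1}\to0$. We test with $\eta_k\zeta$ and
conclude by the boundedness of $X$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to consider $\zeta$ supported near a given $(y_0,c_0)\in\mathcal O$. If
$\max u(y_0,\cdot)<c_0$, both sides vanish. Otherwise, since the section of $C_S$
over $y_0$ is a half line, there are a ball $U\ni y_0$ and $t_1<t_2$ such that
$K=\overline U\times[t_1,t_2]\subset C_S$ and $u<c_1:=c_0/2$ for
$y\in\overline U$, $t\notin(t_1,t_2)$. We have $u\in W^{2,1}_{loc}(C_S)$ by Lemma
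\ref{W21}. Hence there are polynomials $v_k\to u$ in $C^1(K)\cap W^{2,1}(K)$, and
they satisfy \eqref{mainv} for large $k$.

Regular level sets are stable under $C^1$ convergence. Therefore $D_k\to D$ at
regular pairs, and $W_k\to W$ boundedly and a.e.\ in
$K\cap\{u>c_1,\ u_t\neq0\}$. Moreover
$v_t\Delta_pv=\sum b_{ij}(\nabla v)\,\partial_{ij}v$, where the $b_{ij}$ are
continuous on $\R^N$ and homogeneous of degree $p-1$. Thus
$\partial_tv_k\,\Delta_pv_k\to-u_tu^q$ in $L^1(K)$. By Fatou's lemma we obtain
\eqref{main}, with the additional term $\int Wu_t\,u^q\zeta(y,u)\,dx$ on the right.
This term vanishes by \eqref{area}.
\end{proof}

When $\partial S$ touches the equator, the sets $C_S\cap\{t\leq T\}$ are unbounded.
The following lemma allows us to truncate them without error.

\begin{lemma}\label{equator}
Let $S\subset S^{N-1}_+$, and let $u$ be a positive solution of \eqref{LE},
\eqref{bound}. For every $T>0$ there are arbitrarily large $R$ such that $u_t>0$ in
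$C_S\cap\{R\leq|y|\leq2R,\ t\leq2T\}$.
\end{lemma}

\begin{proof}
By \eqref{bound}, $-\Delta_pu=h(x)u^{p-1}$ with $0\leq h\leq C|x|^{-p}$. Let
$M(r)=\max_{|x|\geq r}u$. The Harnack inequality \cite{Se}, iterated along a ray,
bounds $M(r)$ from below by a negative power of $r$ for large $r$. Hence
$M(r_k/4)\leq CM(r_k)$ for some sequence $r_k\to\infty$. Choose $x_k$ with
$R_k:=|x_k|\geq r_k$ and $u(x_k)=M(r_k)$.

The functions $v_k(x)=u(R_kx)/u(x_k)$ and $\Delta_pv_k$ are uniformly bounded in
$C_S\cap\{|x|\geq1/4\}$. By \cite{Li}, a subsequence converges in
$C^1_{loc}(\overline{C_S}\cap\{|x|>1/4\})$ to a $p$-superharmonic function
$v\geq0$. It vanishes on $\partial C_S$ and equals $1$ at some point of $S$, so
$\partial_\nu v<0$ on the lateral boundary.

The compact set $\overline{C_S}\cap\{1\leq|y|\leq2,\ t=0\}$, which may be empty,
lies in $\partial C_S$. On this set $\nu=-e$, because $C_S\subset\{t>0\}$, and
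therefore $v_t>0$. By compactness, $\partial_tv_k>0$ in
$C_S\cap\{1\leq|y|\leq2,\ t\leq2T/R_k\}$ for large $k$.
\end{proof}

\begin{theorem}\label{nonex}
Let $1<p<N-1$, $q\geq q_c$, and let $S\subset S^{N-1}_+$ be starshaped. Then
\eqref{LE} has no positive solution satisfying \eqref{bound}. In particular
\eqref{E} has no positive solution.
\end{theorem}

\begin{proof}
Suppose that $u$ is such a solution. Scaling and \cite{Li} give
\begin{equation}\label{grad}
|\nabla u(x)|\leq C|x|^{-\beta-1}.
\end{equation}
On $\partial C_S\setminus\{0\}$ we have $\nabla u\neq0$ and
$u_t=-|\nabla u|\nu_N\geq0$. Since
$\int_{\partial S}\nu_N=-(N-1)\int_S\sigma_N<0$, there is a point
$x_0=(y_0,t_0)\in\partial S$ where $\nu_N<0$, and hence $u_t(x_0)>0$. From
$\nu\cdot x_0=0$ we get $y_0\neq0$.\medskip

\noindent{\it Step 1: choice of $V$.}
The function $u(y_0,\cdot)$ is positive on $(t_0,\infty)$. Let $c\to0$ along its
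regular values, and let $(a,b)$ be the interval which contains $t_0+1$. Then
$a\to t_0$ and $b\to\infty$, so that $P\to\nabla u(x_0)\neq0$ and $Q\to0$. Fix a
regular pair $(y_0,c_0)$ for which this interval has $P\neq Q$. Choose $T$ larger
than its midpoint, and take $V(s)=(T-s)_+^2$. Then $D>0$ near $(y_0,c_0)$.

Since $a>0$ for every interval, we have $0\leq W\leq T^2$, and $V(m)\neq0$ implies
$b<2T$. Thus $W=0$ for $t\geq2T$. Fix $R>|y_0|$ as in Lemma \ref{equator}. As
$u_t(y,b)<0$ for every interval, we also have $W=0$ for $R\leq|y|\leq2R$.\medskip

\noindent{\it Step 2: the case $q>q_c$.}
Let $0\leq\eta(y)\leq1$ be smooth, supported in $\{\eps\leq|y|\leq2R\}$ and equal
to $1$ on $\{2\eps\leq|y|\leq R\}$, with $|\nabla\eta|\leq C/\eps$. Let $\chi$ be
smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. Since $u$ is bounded for $|y|\geq\eps$, the function
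$\zeta=\eta(y)\chi(c/\delta)$ is admissible in \eqref{main}. We obtain
\begin{equation}\label{two}
\int_{\mathcal O}D\,\zeta\leq\frac C\eps\int_{C_S\cap\{\eps<|y|<2\eps\}}|\nabla u|^p\,dx
-\frac{p-1}{p\,\delta}\int_{C_S}Wu_t|\nabla u|^p\,\eta\,\chi'(u/\delta)\,dx .
\end{equation}
By \eqref{grad}, and since $p(\beta+1)>1$, the first term on the right is at most
\[
C\eps^{N-2}\int_0^\infty(\eps+t)^{-p(\beta+1)}\,dt=C'\eps^{\kappa}.
\]
The second term is at most $C_\eps\,\delta^{-1}|E_\delta|\sup_{E_\delta}(u_t)_-$,
where
\[
E_\delta=\{x\in C_S:\ \eps\leq|y|\leq2R,\ t\leq2T,\ u\leq2\delta\}.
\]
By the Hopf lemma, $E_\delta$ lies within distance $C_\eps\delta$ of
$\partial C_S$, so $|E_\delta|\leq C_\eps\delta$. As $u_t\geq0$ on the boundary,
$\sup_{E_\delta}(u_t)_-\to0$ when $\delta\to0$. Now $\kappa>0$, so letting
$\delta\to0$ and then $\eps\to0$ in \eqref{two} gives $D=0$ a.e.\ in $\{|y|<R\}$.
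This contradicts Step 1.\medskip

\noindent{\it Step 3: the case $q=q_c$.}
For separable solutions this is the result of \cite{PoVe}. In general, consider
\[
E=u_t\,DF(\nabla u)-\Big(F(\nabla u)-\frac{u^{q+1}}{q+1}\Big)e .
\]
This field is a $C^1$ function of $(u,\nabla u)$, so Lemma \ref{W21} and the chain
rule give $\dv E=0$. Let $I(r)$ be its outward flux through
$C_S\cap\partial B_r$. Then
\begin{equation}\label{flux}
I(r_2)-I(r_1)=\frac{p-1}p\int_{\partial C_S\cap\{r_1<|x|<r_2\}}|\nabla u|^p|\nu_N| .
\end{equation}
Since $\kappa=0$, $I$ is bounded, and both sides are invariant under the scaling
$u_\tau(x)=\tau^\beta u(\tau x)$. In particular the integral over all of
$\partial C_S$ converges.

The family $(u_\tau)$ is relatively compact in
$C^1_{loc}(\overline{C_S}\setminus\{0\})$. Any limit $\tilde u$ as $\tau\to0$ or
$\tau\to\infty$ satisfies $|\nabla\tilde u|^p\nu_N=0$ on the boundary, and so
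vanishes by the Hopf lemma at $x_0$. Hence $I(r)\to0$ as $r\to0$ and as
$r\to\infty$. Now \eqref{flux} gives $\nabla u(x_0)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{remov}
Let $1<p<N-1$, $q\geq q_c$, and let $G\subset\R^N$ be a $C^2$ domain with
$0\in\partial G$. Let $u\in C^1(\overline G\setminus\{0\})$ be a positive solution
of $-\Delta_pu=u^q$ in $G$ which vanishes on $\partial G\setminus\{0\}$. If
$|x|^\beta u$ is bounded near $0$, then so is $u$.
\end{corollary}

\begin{proof}
By \cite{Li} and Theorem \ref{nonex} for the half space, all limits of $u_\tau$ as
$\tau\to0$ vanish. Thus $u=o(r^{-\beta})$ and $u^{q+1-p}=o(r^{-p})$, where $r=|x|$.

Fix $0<s<\beta/p$. Since $\beta<\frac{N-p}{p-1}$, the function
$w=\eps r^{-\beta}+Mr^{-s}$ satisfies $-\Delta_pw\geq cr^{-p}w^{p-1}$, with $c>0$
independent of $\eps,M>0$. Choose $r_0<1$ such that $u^{q+1-p}<cr^{-p}$ for
$r\leq r_0$, and $M$ such that $u\leq Mr^{-s}$ for $r=r_0$. If $u/w$ exceeded $1$
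in $G\cap B_{r_0}$, it would have an interior maximum. At that point
$\nabla u\neq0$ and $-\Delta_pu\geq cr^{-p}u^{p-1}>u^q$, which is impossible.

Letting $\eps\to0$ we get $u\leq Mr^{-s}$, hence $u^{q+1-p}=o(r^{-1})$. We repeat
the argument with $w=\eps r^{-\beta}+M(2-r)$, which satisfies
$-\Delta_pw\geq cr^{-1}w^{p-1}$ for $r<1$, and obtain $u\leq2M$ near $0$.
\end{proof}

\section{Uniqueness in spherical caps}

Let $\theta$ be the geodesic distance to $e$. For $\omega=\omega(\theta)>0$ we put
\[
\xi=\frac{\omega'}{\beta\omega},\qquad \eta=(1+\xi^2)^{\frac p2-1}\xi,\qquad
Y=\beta^{1-p}\omega^{p/\beta}.
\]
The equation in \eqref{E} then becomes
\begin{equation}\label{sys}
\eta'=H(\theta,\xi)-Y,\qquad Y'=p\,\xi\,Y,
\end{equation}
where
\[
H(\theta,\xi)=(1+\xi^2)^{\frac p2-1}
\left(-\lambda-(N-2)\,\xi\cot\theta-\beta(p-1)\xi^2\right).
\]
For $\alpha>0$ let $\omega_\alpha$ be the solution with $\omega(0)=\alpha$ and
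$\omega'(0)=0$. Let $[0,\Theta(\alpha))\subset[0,\pi)$ be the maximal interval on
which it exists and is positive, and let
$\varphi=\partial\omega_\alpha/\partial\alpha$. The following facts are checked in
the Appendix.

\begin{lemma}\label{cauchy}
The function $\Theta:(0,\infty)\to(0,\pi]$ is continuous. If $\Theta(\alpha)<\pi$,
then $\omega_\alpha\in C^1([0,\Theta])$ and
$\omega_\alpha(\Theta)=0>\omega_\alpha'(\Theta)$. In that case $\Theta$ is $C^1$
near $\alpha$, and $\Theta'(\alpha)=-\varphi(\Theta-)/\omega'_\alpha(\Theta)$.
\end{lemma}

Thus the positive radial solutions in the cap of radius $\theta_0$ correspond to
the roots of $\Theta(\alpha)=\theta_0$.

\begin{theorem}\label{uniq}
Let $p>1$ and $p-1<q<q_c$. Then $\Theta'(\alpha)<0$ whenever $\Theta(\alpha)<\pi$,
and \eqref{E} has at most one positive radial solution in any cap. In a cap of
radius at most $\pi/2$, all positive solutions are radial.
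\end{theorem}

For $u=r^{-\beta}\omega_\alpha(\theta)$ we have $u_t=r^{-\beta-1}z(\theta)$, with
$z=-\beta\omega\cos\theta-\omega'\sin\theta$. The main point is the following lemma.

\begin{lemma}\label{onezero}
If $q<q_c$ and $\Theta(\alpha)<\pi$, then $z$ has exactly one zero in $[0,\Theta]$,
and this zero is simple.
\end{lemma}

\begin{proof}
We have $z(0)<0<z(\Theta)$. Since $u_t$ solves the linearized equation, $z$ solves
a linear second order differential equation on $(0,\Theta)$. Hence its zeros
$\theta_1<\dots<\theta_n$ are simple, and $n$ is odd. Suppose that $n\geq3$. The
level surface $\{u=1\}$ is given by
\[
|y|=\rho(\theta):=\omega^{1/\beta}\sin\theta,\qquad t=\omega^{1/\beta}\cos\theta,
\]
and $\rho'=-\beta^{-1}\omega^{1/\beta-1}z$, $\rho(0)=\rho(\Theta)=0$.

Assume first that $\theta_2\leq\pi/2$. The function $\rho$ increases from $0$ to
some $\rho_1$ on $[0,\theta_1]$, and decreases to some $\rho_2>0$ on
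$[\theta_1,\theta_2]$. These two arcs and their dilations define graphs $t=b(y,c)$
and $t=a(y,c)$ respectively, over the set
\[
\rho_2\leq s\leq\rho_1,\qquad s=c^{1/\beta}|y| .
\]
Here $b>0$ and $a\geq0$, and the assumptions of Lemma \ref{point} hold for
$\rho_2<s<\rho_1$. Let $X=m^{-\kappa}(Z(P)-Z(Q))$. As $\kappa<0$, \eqref{div} gives
$\dv X\leq0$. By homogeneity and the definition of $\kappa$,
\[
X=\Big(c^{\frac{N-2}\beta-1}X_1(s)\frac y{|y|},\ c^{\frac{N-1}\beta}X_2(s)\Big).
\]
At $c=1$ we therefore have
\[
\dv X=\beta^{-1}s^{2-N}\Phi'(s),\qquad
\Phi(s)=s^{N-1}\Big(\frac\beta sX_1+X_2\Big).
\]
So $\Phi$ is continuous and nonincreasing on $[\rho_2,\rho_1]$. At $s=\rho_1$ we
have $a=b$, hence $\Phi(\rho_1)=0$. At $s=\rho_2$ we have $P_N=0<Q_N$, and Euler's
relation $x\cdot\nabla u=-\beta$ gives $P'=-\beta y/s^2$. By \eqref{alg},
\[
\Phi(\rho_2)=\rho_2^{N-1}(-P',1)\cdot X=-\rho_2^{N-1}m^{-\kappa}B(P,Q)<0,
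\]
a contradiction.

If $\theta_2>\pi/2$, the two arcs corresponding to $[\theta_n,\Theta)$ and
$[\theta_{n-1},\theta_n]$ lie in $\{t<0\}$. After the reflection $t\mapsto-t$ they
have the properties used above, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
{\it Step 1: two Wronskian identities.}
Let $\Theta(\alpha)<\pi$, $A=D^2F(\nabla u)$ and $Lw=\dv(A\nabla w)+qu^{q-1}w$. Then
\[
L(r^{-\beta}\varphi)=0,\qquad Lu_t=0,\qquad Lu=(q+1-p)u^q .
\]
Let $A_{11},A_{12},A_{22}$ be the entries of $A$ at $r=1$ in the frame
$(e_r,e_\theta)$. They form a continuous positive definite matrix on $[0,\Theta]$,
so $\gamma=A_{12}/A_{22}$ is bounded.

Let $w=r^{-\beta-j}\psi$, where $(j,\psi)$ is either $(0,\omega)$ or $(1,z)$. Where
$\psi\neq0$, put
\[
g=\frac\varphi\psi,\qquad \mu=\psi^2\sin^{N-2}\theta,\qquad
h=\mu\,(A_{22}g'+jA_{12}g).
\]
The field $w^2A\nabla(r^jg)$ is homogeneous of degree $1-j-p(\beta+1)$, and its
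divergence is $-r^{-\beta}\varphi\,Lw$. At $r=1$ this reads
\begin{equation}\label{wr}
h'+(\kappa+1-j)\big(\gamma h+j\mu(A_{11}-\gamma A_{12})g\big)
=-\varphi\,Lw\,\sin^{N-2}\theta .
\end{equation}
In both cases $h(0)=0$.\medskip

\noindent{\it Step 2: $\varphi$ vanishes in $(0,\Theta)$.}
Otherwise $\varphi>0$, because $\varphi(0)=1$. Take $j=0$. By \eqref{wr},
$h\exp\big((\kappa+1)\int_0^\theta\gamma\big)$ is strictly decreasing, so
$h\leq-c<0$ near $\Theta$. Then $g'\leq-c'(\Theta-\theta)^{-2}$ near $\Theta$, which
contradicts $g>0$.\medskip

\noindent{\it Step 3: uniqueness of radial solutions.}
Take $j=1$, and let $\theta_1$ be the zero of $z$. From
$g'+\gamma g=h/(\mu A_{22})$ and \eqref{wr} we get
\[
(gh)'+(\kappa+1)\gamma\,gh
=\frac{h^2}{\mu A_{22}}-\kappa\,\mu\,(A_{11}-\gamma A_{12})\,g^2 .
\]
The right-hand side is positive, since $\kappa<0$ and $\varphi$, $\varphi'$ have no
common zero. Hence $J=gh\exp\big((\kappa+1)\int_0^\theta\gamma\big)$ is strictly
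increasing on $[0,\theta_1)$ and on $(\theta_1,\Theta)$.

As $J(0)=0$, $\varphi$ has no zero in $[0,\theta_1)$. Nor does it vanish at
$\theta_1$, for then $g$ would be smooth there and $J(\theta_1-)=0$. By Step 2, the
first zero $\bar\theta$ of $\varphi$ therefore lies in $(\theta_1,\Theta)$. Since
$J(\bar\theta)=0$, we have $gh>0$ on $(\bar\theta,\Theta)$, and so $g<0$ and $h<0$
there. Thus $g\exp\int_0^\theta\gamma$ is negative and decreasing on this interval.
It follows that $\varphi(\Theta-)<0$, and Lemma \ref{cauchy} gives
$\Theta'(\alpha)<0$.

Since $\Theta$ is continuous, and decreasing on each component of the open set
$\{\Theta<\pi\}$, no component is bounded above. Hence this set is a half line or is
empty, and $\Theta$ is injective on it.\medskip

\noindent{\it Step 4: symmetry.}
Let $\omega$ be a positive solution in $S=\{\theta<\theta_0\}$, where
$\theta_0\leq\pi/2$, and let $u=r^{-\beta}\omega$. Fix a unit vector $e'\perp e$.
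For $0\leq s\leq\pi/2$ set
\[
n_s=e\cos s+e'\sin s,\qquad S_s=\{\sigma\in S:\sigma\cdot n_s<0\},\qquad
u_s(x)=u\big(x-2(x\cdot n_s)n_s\big).
\]
The set $S_s$ is convex, and the reflection maps it into $S$. The function
$w_s=u-u_s$ is nonpositive on $\partial S_s$. In the cone over $S_s$ it solves
$\dv(A_s\nabla w_s)+d_sw_s=0$, where
\[
A_s=\int_0^1D^2F\big(\tau\nabla u+(1-\tau)\nabla u_s\big)\,d\tau,\qquad
d_s=q\int_0^1\big(\tau u+(1-\tau)u_s\big)^{q-1}d\tau .
\]
The eigenvalues of $A_s$ are comparable to $(|\nabla u|+|\nabla u_s|)^{p-2}$. As
$\nabla u\neq0$ on $\overline S$, for $1<r<2$ they lie between positive constants
independent of $s$. Where $w_s>0$ and $1<r<2$ we have
$d_s\leq Cu^{q-1}\leq C/\dist(\sigma,\partial S)$.

We test the equation with $w_s^+$ times the square of a cut-off in $r$. Using
homogeneity and Hardy's inequality in $S$, we find
\[
\int_{S_s}|\nabla'w_s^+|^2\leq C\int_{S_s}\frac{(w_s^+)^2}{\dist(\sigma,\partial S)}
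\leq C\,\|\nabla'w_s^+\|_{L^2(S_s)}\|w_s^+\|_{L^2(S_s)} .
\]
By the Sobolev inequality there is then $\delta>0$, independent of $s$, such that
$w_s\leq0$ in $S_s$ as soon as $|S_s\cap\{w_s>0\}|<\delta$.

The set of $s\in[0,\pi/2)$ for which $w_s\leq0$ in $S_s$ is closed, and it contains
$0$ because $S_0$ is empty. Let $s$ belong to it. If $S_s$ is not empty, then
$w_s<0$ at the points of $\partial S$ with $\sigma\cdot n_s<0$, so $w_s<0$ in $S_s$
by the strong maximum principle. Whether $S_s$ is empty or not, we get
$|S_{s'}\cap\{w_{s'}>0\}|<\delta$ for $s'$ near $s$. So the set is also open, and by
continuity $w_{\pi/2}\leq0$. Since $e'$ is arbitrary, $\omega$ is radial.
\end{proof}

\noindent{\it Remark.} In \cite{PoVe} the two questions on caps are raised for an
equation in which $\beta$ and $q$ are independent. Theorem \ref{uniq} concerns the
value of $\beta$ which yields solutions of \eqref{LE}. We do not know whether all
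positive solutions are radial when $q<q_c$ and $\theta_0>\pi/2$.

\section{Existence beyond the half sphere}

\begin{theorem}\label{large}
Let $p>1$, $q>p-1$ and $\theta_*\in(\pi/2,\pi)$. For all large $N$ we have $q>q_c$,
and \eqref{E} has a positive radial solution in every cap of radius
$\theta_0\in[\theta_*,\pi)$.
\end{theorem}

\begin{proof}
As $N\to\infty$ we have $q_c\to p-1$ and $-\lambda=N+O(1)$. System \eqref{sys} has
the constant solution $\xi=0$, $Y=-\lambda$, for which $\Theta=\pi$. By the
continuity of $\Theta$, it is enough to find $\alpha$ with
$\Theta(\alpha)\leq\theta_*$. Suppose that there is none, and fix
$\pi/2<\theta_1<\theta_2<\theta_*$.

In what follows $N$ is large, and the constants do not depend on $N$ or $\alpha$.
Note that $d\eta/d\xi$ is comparable to $(1+|\xi|)^{p-2}$. On $[\theta_1,\theta_*]$
the function $-\cot\theta$ lies between two positive constants. So there is $c_1>0$
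such that, on this interval,
\begin{equation}\label{H}
H\leq CN(1+|\xi|)^{p-1}\ \text{ for all }\xi,\qquad
H\geq c_1N(1+\xi)^{p-1}\ \text{ for }0\leq\xi\leq c_1N .
\end{equation}

\noindent{\it Step 1: choice of $\alpha$.}
On $(0,\theta_*]$ we have $H<0$ for $\xi\geq CN$, hence $\xi\leq CN$. Therefore
$\max_{[0,\theta_2]}Y$ lies between $Y(0)$ and $e^{CN}Y(0)$, and by continuity we can
choose $\alpha$ so that this maximum equals $1$. Since $H(\theta,0)=-\lambda>1$, we
get $\xi>0$ on $(0,\theta_2]$ and $Y(\theta_2)=1$. By \eqref{H},
$\xi'\geq cN(1+\xi)$ at the points of $[\theta_1,\theta_2]$ where $\xi\leq c_1N$.
Thus $\xi(\theta_2)>c_1N$.\medskip

\noindent{\it Step 2: blow-up of $\xi$.}
Let $\delta\in(0,c_1)$ be a small constant, and put $Y_0=(c_1N)^p$. As long as
$\xi\geq\delta N$ after $\theta_2$, we have
\[
0<\eta\leq CN^{p-1},\qquad \eta'\leq CN^p-e^{p\delta N(\theta-\theta_2)} .
\]
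So $\xi$ first reaches $\delta N$ at some $\theta_3=\theta_2+O(N^{-1}\log N)$. Before
that it has crossed $c_1N$ with $\eta'\leq0$, and at the crossing $Y\geq H\geq Y_0$.
Since $Y$ increases up to $\theta_3$, we get $Y(\theta_3)\geq Y_0$.

As long as $|\xi|\leq\delta N$ and $Y\geq Y_0/2$ after $\theta_3$, \eqref{H} gives,
for small $\delta$,
\[
|\eta|\leq C(\delta N)^{p-1},\qquad
\eta'\leq C\delta^{p-1}N^p-\frac{Y_0}2\leq-\frac{Y_0}4 ,
\]
with $C$ independent of $\delta$. This can hold only on an interval of length at most
$C\delta^{p-1}/N$, on which $\log Y$ varies by at most $C\delta^p<\log2$. Hence $\xi$
reaches $-\delta N$ at some $\theta_4=\theta_3+O(1/N)$.

For $\xi\leq-\delta N$ we have $-\lambda-(N-2)\xi\cot\theta<0$, so that
$\xi'\leq-c\,\xi^2$. Thus $\xi$ tends to $-\infty$ at a point
$\theta_4+O(1/N)<\theta_*$. This contradicts $\Theta(\alpha)>\theta_*$.
\end{proof}

\section{Appendix}

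We collect here two technical points. The first is needed only for solutions which
are not separable, and follows an argument of Damascelli and Sciunzi \cite{DaSc}.

\begin{lemma}\label{W21}
A positive $C^1$ solution of $-\Delta_pu=u^q$ in an open set belongs to
$W^{2,1}_{loc}$.
\end{lemma}

\begin{proof}
The right-hand side is locally Lipschitz. By the interior estimate of
\cite[Section 2]{DaSc}, $|\nabla u|^{p-2}|D^2u|^2$ is integrable on
$K\cap\{\nabla u\neq0\}$ for every compact $K$. On this set the equation gives
$u^q\leq C|\nabla u|^{p-2}|D^2u|$, and so
\[
|D^2u|\leq C_K|\nabla u|^{p-2}|D^2u|^2 .
\]
The locally Lipschitz functions $(\partial_iu-\eps)_+-(\partial_iu+\eps)_-$ converge
uniformly to $\partial_iu$ as $\eps\to0$. Their gradients converge in $L^1_{loc}$ by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cauchy}]
The map $\xi\mapsto\eta$ is a smooth diffeomorphism of $\R$. The first equation of
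\eqref{sys} has the form $\eta'+(N-2)\eta\cot\theta=f(\eta)-Y$, with $f$ smooth. Near
$0$ the Cauchy problem is thus equivalent to
\[
\eta(\theta)=\sin^{2-N}\theta\int_0^\theta\big(f(\eta)-Y\big)\sin^{N-2}s\,ds,\qquad
Y(\theta)=Y(0)+p\int_0^\theta\xi Y\,ds .
\]
The contraction principle gives a unique local solution, which is $C^1$ with respect
to $\alpha$. These properties extend to $[0,\Theta(\alpha))$, and $\Theta$ is lower
semicontinuous. In particular $\Theta$ is continuous at the points where it equals
$\pi$.

Let $\Theta=\Theta(\alpha)<\pi$. Since $H<0$ for large $\xi$, uniformly on
$(0,\Theta)$, both $\xi$ and $\omega$ are bounded above. The equation can be written
$\omega''=G(\theta,\omega,\omega')$, where
\[
G=-\frac{(p-2)\beta^2\omega\,\omega'^2+\Omega^2\big((N-2)\omega'\cot\theta
+\beta\lambda\omega\big)+\Omega^{4-p}\omega^q}{\beta^2\omega^2+(p-1)\omega'^2}.
\]
As $q>p-1$, we get $|\omega''|\leq C\Omega$ and $|\Omega'|\leq C\Omega$ near $\Theta$.
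Hence $(\omega,\omega')$ has a finite nonzero limit at $\Theta$. By maximality,
$\omega(\Theta)=0>\omega'(\Theta)$.

On a small interval $0\leq w\leq w_1$, the inverse function
$\theta=\vartheta(w,\alpha)$ solves
$\vartheta''=-\vartheta'^3\,G(\vartheta,w,1/\vartheta')$. The right-hand side and its
derivatives with respect to $(\vartheta,\vartheta')$ are continuous up to $w=0$, and
the data at $w_1$ are $C^1$ in $\alpha$. So $\Theta=\vartheta(0,\cdot)$ is $C^1$ near
$\alpha$. The formula for $\Theta'$ follows by letting $w\to0$ in
$\partial_\alpha\vartheta=-\varphi/\omega'$.
\end{proof}

\end{document}
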